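\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,array}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{lmodern}
\usepackage{float}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newcommand{\E}{\mathbb E}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[Polynomial BH Bounds via Han's Inequality]{Polynomial Bohnenblust--Hille Bounds for Finite Local Systems via Han's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bohnenblust--Hille inequality on a product of $q$-point spaces bounds the $\ell_{2d/(d+1)}$ norm of the coefficients of a function of interaction order at most $d$ by a dimension-free multiple of its supremum norm. Barbosa, N\'u\~nez-Alarc\'on, Pellegrino and Raposo proved that the best constant is at most $C(q)d^{\beta_q}(1+\log d)^{K(q)}$ for an explicit $\beta_q$, with $\beta_2=5/2$ and $K(2)=3$ on the Boolean cube. We give a short proof of their theorem. We choose a section of the function that maximizes a weighted coefficient sum, fix one further coordinate, and add up the resulting changes with Han's entropy inequality. The argument yields $K(q)=1$ and $C(q)=4000\,q^{3/2}$ for every $q$.
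\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bohnenblust and Hille \cite{BH} solved Bohr's problem on the absolute convergence of Dirichlet series by means of a coefficient inequality. Put $p_d=2d/(d+1)$. The inequality says that the $\ell_{p_d}$ norm of the coefficients of a $d$-homogeneous polynomial is bounded by its supremum on the polydisc, up to a factor that does not depend on the number of variables. This factor was shown to be at most exponential in $d$ in \cite{DFOOS}, subexponential in \cite{BPS}, and polynomial by Pellegrino and Teixeira \cite{PT}.

Let $\mathsf B_d^{\mathrm{Bool}}$ be the corresponding constant for complex functions of degree at most $d$ on $\{-1,1\}^N$. After the subexponential bound of Defant, Masty{\l}o and P\'erez \cite{DMP}, Ivanisvili \cite{Iv} and then Slote, Tseng and Volberg \cite{STV} proved, respectively,
\[
\mathsf B_d^{\mathrm{Bool}}\le Cd^{27},
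\qquad
\mathsf B_d^{\mathrm{Bool}}\le C_\varepsilon d^{\frac32+\frac1{\log2}+\varepsilon}.
\]
On products of cyclic groups, subexponential growth is due to Pellegrino and Raposo \cite{PR}, and polynomial growth to Slote and Volberg \cite{SV}. Barbosa, N\'u\~nez-Alarc\'on, Pellegrino and Raposo \cite{BNPR} lowered the powers in both cases. They work in the following common setting.

Let $\Omega$ be a set of $q\ge2$ points with the uniform probability measure, and let $\Phi=(\varphi_0,\ldots,\varphi_{q-1})$ be an orthonormal basis of $L_2(\Omega)$ with $\varphi_0\equiv1$. Each $f:\Omega^N\to\mathbb C$ can be written in exactly one way as
\[
f=\sum_{\alpha\in\{0,\ldots,q-1\}^N}\widehat f_\Phi(\alpha)\Phi_\alpha,
\qquad
\Phi_\alpha(x)=\prod_{j=1}^N\varphi_{\alpha_j}(x_j).
\]
Put $\supp\alpha=\{j:\alpha_j\ne0\}$. The function $f$ has \emph{interaction order at most $d$} if only indices with $|\supp\alpha|\le d$ occur in its expansion. Denote by $\mathsf B_d^{\le}(\Omega,\Phi)$ the smallest $B$ such that
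\[
\Bigl(\sum_\alpha|\widehat f_\Phi(\alpha)|^{p_d}\Bigr)^{1/p_d}\le B\|f\|_\infty
\]
for all $N$ and all such $f$. The basis $(1,x)$ on $\{-1,1\}$ gives $\mathsf B_d^{\mathrm{Bool}}$, and the characters of a cyclic group give the constants of \cite{PR,SV}. Set
\[
\gamma_2=\frac12,\qquad
\gamma_q=\frac{q\log(q-1)}{4(q-2)}\quad(q\ge3),\qquad
\beta_q=\frac32+2\gamma_q.
\]

\begin{theoremA}
For all $q\ge2$, all $d\ge1$ and every basis $\Phi$ as above,
\[
\mathsf B_d^{\le}(\Omega,\Phi)\le4000\,q^{3/2}\,d^{\beta_q}(1+\log d).
\]
In particular, $\mathsf B_d^{\mathrm{Bool}}\le Cd^{5/2}(1+\log d)$ with an absolute constant $C$.
\end{theoremA}

This contains the main result of \cite{BNPR}, also called Theorem~A there. That result has the same power of $d$ and the factor $(1+\log d)^{K(q)}$, where $K(2)=3$ and $K(q)$ is otherwise unspecified. The Hardy--Littlewood inequalities of \cite{BNPR} are separate results and are not discussed here.

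The proofs of polynomial growth in \cite{Iv,STV,SV,BNPR} follow the method of \cite{PT}. They split the coordinates into random blocks, interpolate between mixed norms, and show that a weighted square function contracts. To reach the power $\beta_q$, the proof in \cite{BNPR} treats every fixed level by induction, runs a first contraction with three blocks, and then runs a second one with about $\log d$ blocks. Each contraction requires concentration and counting estimates on a window of multidegrees.

From that method we retain the idea of a weighted quantity that involves all levels and is tested on sections. We replace the induction and both contractions by one scalar inequality, summed over the edges of the lattice of subsets of $\{1,\ldots,N\}$. No mixed-norm interpolation, concentration estimate or asymptotic choice of parameters is needed. There are three ingredients.

\begin{itemize}
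\item \textbf{Fixing one coordinate.}
Give each support $S$ a mass $m_S$, a multiple of the $p_{|S|}$-th power of the norm of its component. Fixing $x_j$ merges the components at $S$ and $S\setminus\{j\}$. The merger costs a conditional entropy, while the passage to a smaller exponent gains $|S|^{-1}m_S\log(1/m_S)$ (Lemma~\ref{lem:edge}). Hypercontractivity enters only here, on the $q$-point space itself. X.~Han \cite{XHan} earlier followed power sums of Fourier coefficients through one-coordinate restrictions, in work on the Fourier entropy--influence conjecture; see \cite{KKLMS} for random restrictions in that problem.

\item \textbf{Han's inequality at an extremal section.}
Summed over $j\in S$ and over $S$, the gains form the entropy of the masses. By the inequality of T.~S.~Han \cite{Han}, this covers all the costs, apart from terms on the lowest levels. At a section where the weighted sum is maximal no net gain is possible, so those terms must be large (Proposition~\ref{prop:extremal}). The entropy of powers of the coefficients is also used, to pass to Hardy--Littlewood inequalities, in \cite{PTHL} and \cite[Section~4]{BNPR}.

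\item \textbf{The first two levels.}
The leftover terms are controlled by one mixed norm of the second level, which is at most $12qd^{3/2}\|f\|_\infty$ (Lemma~\ref{lem:second}). This step comes from \cite[Proposition~4.3]{STV} and \cite[Proposition~2.6]{BNPR}, and we prove it in full.
\end{itemize}

Besides elementary properties of Shannon entropy, we quote two classical results: Bernstein's inequality \eqref{eq:Bernstein} and the hypercontractive inequality \eqref{eq:hyper} on $q$ points. Both are also quoted in \cite{BNPR}.

We write $[N]=\{1,\ldots,N\}$ and use natural logarithms. The symbol $\E$ and all $L_p$ norms refer to uniform probability measures.

\begin{table}[H]
\caption{Notation used in the proof.}\centering
\begin{tabular}{@{}p{2.8cm}p{11cm}@{}}
\toprule Symbol & Meaning\\ \midrule
$g_S$, $g^{j,\xi}$ & Component of $g$ with support $S$; section obtained by setting $x_j=\xi$.\\
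$r_j(g)$, $X(g)$ & Row norms of the second level and their sum, \eqref{eq:X}.\\
$\eta$, $h$, $D_S$ & Entropy terms, \eqref{eq:eta} and \eqref{eq:D}.\\
$w_k$, $m_S(g)$, $V(g)$ & Weights, masses and weighted sum, \eqref{eq:w} and \eqref{eq:V}.\\
\bottomrule
\end{tabular}
\end{table}

\section*{Proof dependencies}

\begin{figure}[H]
\centering
\begin{tikzpicture}[every node/.style={align=center,font=\small,inner sep=3pt},
  >={Stealth[length=2mm]}]
\node (a) at (-5,0) {One-coordinate estimates\\Lemmas~\ref{lem:hyper} and~\ref{lem:edge}};
\node (b) at (0,0) {Han's inequality\\Lemma~\ref{lem:Han}};
\node (c) at (5,0) {First two levels\\Lemmas~\ref{lem:first} and~\ref{lem:second}};
\node (d) at (-2.5,-1.6) {Extremal sections\\Proposition~\ref{prop:extremal}};
\node[font=\small\bfseries] (e) at (1.2,-3) {Theorem A};
\draw[->] (a)--(d); \draw[->] (b)--(d); \draw[->] (d)--(e); \draw[->] (c)--(e);
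\end{tikzpicture}
\caption{The steps in the proof of Theorem A.}
\end{figure}

\section{Auxiliary results for the Bohnenblust--Hille estimate}

For $g:\Omega^N\to\mathbb C$ and $S\subseteq[N]$, put
\begin{equation}\label{eq:component}
g_S:=\sum_{\supp\alpha=S}\widehat g_\Phi(\alpha)\Phi_\alpha
=\prod_{j\in S}(\mathrm{Id}-E_j)\prod_{j\notin S}E_j\,g,
\end{equation}
where $E_j$ averages over the $j$-th coordinate. These components are mutually orthogonal. The second formula shows that they do not depend on $\Phi$, and that they are real when $g$ is real.

For $J\subseteq[N]$ and $y\in\Omega^J$, the \emph{section} $g^{J,y}$ is obtained by setting the coordinates in $J$ equal to $y$. We regard it as a function on $\Omega^N$ that does not depend on those coordinates. We allow $J=\varnothing$, and write $g^{j,\xi}$ when $J=\{j\}$. Substitution in the expansion of $g$ gives
\begin{equation}\label{eq:section}
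(g^{J,y})_T=\sum_{U\subseteq J}(g_{T\cup U})^{J,y}\quad\text{if }T\cap J=\varnothing,
\qquad (g^{J,y})_T=0\quad\text{otherwise}.
\end{equation}
Passing to a section increases neither the interaction order nor the supremum norm. A section of a section of $g$ is again a section of $g$.

\subsection{The first two interaction levels}

We use Bernstein's inequality at the origin \cite[Section~5.1]{BE}: if $P$ is a complex polynomial of degree at most $n$, then
\begin{equation}\label{eq:Bernstein}
|P'(0)|\le n\max_{-1\le t\le1}|P(t)|.
\end{equation}
Up to constants, the next two estimates appear in \cite[Lemmas~3.2 and~3.3]{STV} for $q=2$ and in \cite[Section~2]{BNPR} in general. We obtain both from one Riesz product. Imaginary Riesz products are a classical tool for lacunary series \cite{SZ}, and the damping factor below is familiar from weighted Markov--Bernstein inequalities.

\begin{lemma}\label{lem:first}
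If $g:\Omega^N\to\mathbb R$ has interaction order at most $d$, then
\begin{align}
\sum_j\|g_{\{j\}}\|_2&\le\sqrt q\,d\,\|g\|_\infty,\label{eq:first-a}\\
\sigma:=\Bigl(\sum_j\|g_{\{j\}}\|_2^2\Bigr)^{1/2}&\le3\sqrt{qd}\,\|g\|_1.\label{eq:first-b}
\end{align}
\end{lemma}

\begin{proof}
Given $c_j\ge0$, put $\psi_j=c_jg_{\{j\}}/\sqrt q$. This is a real mean-zero function of $x_j$ with $\|\psi_j\|_\infty\le c_j\|g_{\{j\}}\|_2$. Let
\[
P(z):=\E\Bigl[g\prod_j(1+z\psi_j)\Bigr].
\]
The product $\prod_{j\in S}\psi_j$ is orthogonal to $g$ when $|S|>d$. Hence $\deg P\le d$. Also $P'(0)=q^{-1/2}\sum_jc_j\|g_{\{j\}}\|_2^2$.

First take $c_j=1/\|g_{\{j\}}\|_2$, with $c_j=0$ if $g_{\{j\}}=0$. For $-1\le t\le1$ the product $\prod_j(1+t\psi_j)$ is a probability density, so $|P(t)|\le\|g\|_\infty$. Now \eqref{eq:Bernstein} gives \eqref{eq:first-a}.

For \eqref{eq:first-b}, assume $\sigma>0$ and take all $c_j=1/\sigma$. Then $\sum_j\psi_j^2\le1$, so for real $s$
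\[
\Bigl|\prod_j(1+is\psi_j)\Bigr|=\prod_j(1+s^2\psi_j^2)^{1/2}\le e^{s^2/2}.
\]
The polynomial $Q(t)=(1-t^2)^dP(i\sqrt{2d}\,t)$ has degree at most $3d$, and on $[-1,1]$ it satisfies $|Q(t)|\le e^{-dt^2}e^{dt^2}\|g\|_1=\|g\|_1$. By \eqref{eq:Bernstein}, $\sigma\sqrt{2d/q}=|Q'(0)|\le3d\|g\|_1$.
\end{proof}

Define
\begin{equation}\label{eq:X}
r_j(g):=\Bigl(\sum_{l\ne j}\|g_{\{j,l\}}\|_2^2\Bigr)^{1/2},
\qquad X(g):=\sum_jr_j(g).
\end{equation}
The following argument is the row estimate in \cite[Proposition~4.3]{STV}.

\begin{lemma}\label{lem:second}
If $g:\Omega^N\to\mathbb R$ has interaction order at most $d$, then $X(g)\le12qd^{3/2}\|g\|_\infty$.
\end{lemma}

\begin{proof}
Let $J\subseteq[N]$. For $j\notin J$ put $G_j=\sum_{U\subseteq J}g_{\{j\}\cup U}$, a function of $\xi=x_j$ and $y=(x_l)_{l\in J}$. For fixed $\xi$, the function $G_j(\xi,\cdot)$ has order at most $d$, and its component at $\{l\}$ is $g_{\{j,l\}}(\xi,\cdot)$. Apply \eqref{eq:first-b} to it, take the $L_2$ norm in $\xi$, and use Minkowski's inequality:
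\[
\Bigl(\sum_{l\in J}\|g_{\{j,l\}}\|_2^2\Bigr)^{1/2}
\le3\sqrt{qd}\,\bigl(\E_\xi(\E_y|G_j|)^2\bigr)^{1/2}
\le3\sqrt{qd}\;\E_y\|G_j(\cdot,y)\|_2.
\]
By \eqref{eq:section}, $G_j(\cdot,y)=(g^{J,y})_{\{j\}}$. Summing over $j\notin J$ and applying \eqref{eq:first-a} to each $g^{J,y}$, we get
\[
\sum_{j\notin J}\Bigl(\sum_{l\in J}\|g_{\{j,l\}}\|_2^2\Bigr)^{1/2}\le3qd^{3/2}\|g\|_\infty.
\]
Now average over all $J\subseteq[N]$. For $j\ne l$, the event $\{j\notin J,\ l\in J\}$ has probability $1/4$. By convexity of the Euclidean norm, the average of the left side is at least $X(g)/4$.
\end{proof}

\subsection{Hypercontractivity in one coordinate}

For $\phi:\Omega\to\mathbb R$, $1<p\le2$ and $\rho=(p-1)^{\gamma_q}$, one has
\begin{equation}\label{eq:hyper}
\|\rho\phi+(1-\rho)\E\phi\|_2\le\|\phi\|_p.
\end{equation}
For $q=2$ this is Bonami's two-point inequality \cite{Bonami}. In general, Diaconis and Saloff-Coste \cite[Appendix]{DSC} showed that the chain with kernel $K(x,y)=1/q$ has logarithmic Sobolev constant $1/(4\gamma_q)$. Gross's theorem \cite{Gross}, in the form \cite[Theorem~3.5]{DSC}, and duality then give \eqref{eq:hyper}. See also \cite[Proposition~3.1]{PR}.

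\begin{lemma}\label{lem:hyper}
For $g:\Omega^N\to\mathbb R$, $j\notin T$ and $1<p\le2$,
\[
\bigl(\E_\xi\|(g^{j,\xi})_T\|_2^p\bigr)^{2/p}\ge\|g_T\|_2^2+(p-1)^{2\gamma_q}\|g_{T\cup\{j\}}\|_2^2.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:section}, $(g^{j,\xi})_T=g_T+b_\xi$ with $b_\xi=(g_{T\cup\{j\}})^{j,\xi}$. Here $\E_\xi b_\xi=0$ and $\E_\xi\|b_\xi\|_2^2=\|g_{T\cup\{j\}}\|_2^2$. Put $\phi(\xi)=\|g_T+b_\xi\|_2$ and $\rho=(p-1)^{\gamma_q}$. Since $\|g_T\|_2\le\E\phi$, the triangle inequality gives
\[
\|g_T+\rho b_\xi\|_2\le\rho\phi(\xi)+(1-\rho)\E\phi.
\]
Square, average over $\xi$, and apply \eqref{eq:hyper}.
\end{proof}

\subsection{Han's inequality}

For $u,v\ge0$ put
\begin{equation}\label{eq:eta}
\eta(v):=v\log\frac1v,\qquad h(u,v):=\eta(u)+\eta(v)-\eta(u+v),
\end{equation}
with $\eta(0)=0$. When $u,v>0$,
\begin{equation}\label{eq:h-lower}
h(u,v)=u\log\frac{u+v}u+v\log\frac{u+v}v\ge v\log\frac uv.
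\end{equation}
The next lemma is a form of Han's inequality \cite{Han}.

\begin{lemma}\label{lem:Han}
Let $(m_S)_{S\subseteq[N]}$ be a probability vector. For $S\ne\varnothing$ put
\begin{equation}\label{eq:D}
D_S:=\eta(m_S)+m_S-\sum_{j\in S}h(m_{S\setminus\{j\}},m_S).
\end{equation}
Then $\sum_{S\ne\varnothing}D_S\ge0$.
\end{lemma}

\begin{proof}
Let $(Z_1,\ldots,Z_N)$ be the indicator vector of a random set with law $(m_S)$, and let $H$ denote Shannon entropy. Conditioning does not increase entropy, so the chain rule gives
\[
\sum_j\sum_{S\ni j}h(m_{S\setminus\{j\}},m_S)
=\sum_jH\bigl(Z_j\mid(Z_l)_{l\ne j}\bigr)
\le\sum_jH\bigl(Z_j\mid(Z_l)_{l<j}\bigr)
=\sum_S\eta(m_S).
\]
It remains to note that $\eta(m_\varnothing)\le1-m_\varnothing=\sum_{S\ne\varnothing}m_S$.
\end{proof}

\section{Proof of Theorem A}

\subsection{The weighted sum}

Fix $0<\varepsilon\le1$. For $k\ge2$ put
\begin{equation}\label{eq:w}
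w_k:=\binom k2^{\gamma_q}\exp\Bigl(\frac{1+\varepsilon}2\sum_{l=1}^{k-2}\frac1l\Bigr).
\end{equation}
Thus $w_2=1$. Since $p_k-1=(k-1)/(k+1)$, the weights satisfy
\begin{equation}\label{eq:kappa}
\kappa_k:=(p_k-1)^{2\gamma_q}\frac{w_{k+1}^2}{w_k^2}=\exp\Bigl(\frac{1+\varepsilon}{k-1}\Bigr).
\end{equation}
For $g:\Omega^N\to\mathbb R$ define
\begin{equation}\label{eq:V}
m_S(g):=\Bigl(\frac{\|g_S\|_2}{w_{|S|}}\Bigr)^{p_{|S|}}\quad(|S|\ge2),
\qquad
V(g):=\sum_{|S|\ge2}(|S|+1)\,m_S(g).
\end{equation}
The next lemma measures the change in two terms of $V$ when a coordinate is fixed.

\begin{lemma}\label{lem:edge}
Let $|S|=n\ge3$, $j\in S$ and $T=S\setminus\{j\}$. Put $u=m_T(g)$, $v=m_S(g)$ and $u'=\E_\xi m_T(g^{j,\xi})$. Then
\[
nu'-nu-(n+1)v\ge\frac{\eta(v)+v+\varepsilon(n+1)v}{n}-h(u,v).
\]
\end{lemma}

\begin{proof}
Put $k=n-1$ and $s=u+v$. We may assume $s>0$. Apply Lemma~\ref{lem:hyper} with $p=p_k$ and divide by $w_k^2$. Then use the weighted arithmetic--geometric mean inequality, with $0^0=1$:
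\[
(u')^{n/k}\ge u\cdot u^{1/k}+v\cdot\kappa_kv^{1/n}
\ge s\,\bigl(u^{1/k}\bigr)^{u/s}\bigl(\kappa_kv^{1/n}\bigr)^{v/s}.
\]
Taking logarithms and multiplying by $ks$ gives
\[
ns\log u'\ge ks\log s-\eta(u)-\frac kn\eta(v)+kv\log\kappa_k.
\]
Subtract $ns\log s$ from both sides and use $\log t\le t-1$:
\[
n(u'-s)\ge ns\log\frac{u'}s\ge\frac{\eta(v)}n-h(u,v)+kv\log\kappa_k.
\]
By \eqref{eq:kappa}, $k\log\kappa_k\ge(1+\varepsilon)(n+1)/n$. Subtracting $v$ from both sides proves the lemma.
\end{proof}

\subsection{Extremal sections}

No bound on the interaction order is needed in this step.

\begin{proposition}\label{prop:extremal}
Let $g:\Omega^N\to\mathbb R$ satisfy $V(g)=1$ and $V(g^{j,\xi})\le1$ for all $j\in[N]$ and $\xi\in\Omega$. Then $X(g)>\varepsilon/60$.
\end{proposition}

\begin{proof}
Suppose that $X:=X(g)\le\varepsilon/60$. Write $r_j=r_j(g)$, and $m_S=m_S(g)$ for $|S|\ge2$. Since $V(g)=1$, these masses have sum at most $1/3$. Complete them to a probability vector by setting
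\[
m_{\{j\}}:=r_j,\qquad m_\varnothing:=1-\sum_{S\ne\varnothing}m_S\ge1-\frac13-\frac1{60}>\frac12,
\]
and define $D_S$ by \eqref{eq:D}.

Fixing $x_j$ removes every term of $V$ whose support contains $j$. Pair each such support $S$ of size at least three with $S\setminus\{j\}$. Then
\begin{align*}
\E_\xi V(g^{j,\xi})-V(g)
={}&\sum_{\substack{S\ni j\\|S|\ge3}}
\Bigl[|S|\,\E_\xi m_{S\setminus\{j\}}(g^{j,\xi})-|S|\,m_{S\setminus\{j\}}-(|S|+1)m_S\Bigr]\\
&-3\sum_{\substack{S\ni j\\|S|=2}}m_S.
\end{align*}
The left side is at most zero by hypothesis. Apply Lemma~\ref{lem:edge} to each bracket and sum over $j$. Each $S$ occurs $|S|$ times, so
\[
0\ge\sum_{|S|\ge3}\bigl[D_S+\varepsilon(|S|+1)m_S\bigr]-6\sum_{|S|=2}m_S
=\sum_{|S|\ge3}D_S+\varepsilon-(6+3\varepsilon)\sum_{|S|=2}m_S,
\]
where the equality uses $V(g)=1$. By Lemma~\ref{lem:Han} and $\varepsilon\le1$,
\begin{equation}\label{eq:boundary}
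\varepsilon\le\sum_{|S|=1}D_S+\sum_{|S|=2}(D_S+9m_S).
\end{equation}

Sets with $m_S=0$ contribute nothing to \eqref{eq:boundary}, and we omit them. For $S=\{j\}$, inequality \eqref{eq:h-lower} gives
\[
D_S\le\eta(r_j)+r_j-r_j\log\frac{m_\varnothing}{r_j}
=r_j+r_j\log\frac1{m_\varnothing}\le2r_j.
\]
For $|S|=2$, put $v=m_S$. Then $v^{3/2}=\|g_S\|_2^2$, and $r_j>0$ for both $j\in S$. From \eqref{eq:h-lower} and $\log t\le t/e$ we obtain
\[
D_S+9v\le\eta(v)+10v-\sum_{j\in S}v\log\frac{r_j}v
=\sum_{j\in S}v\log\frac{e^5\sqrt v}{r_j}
\le e^4\sum_{j\in S}\frac{\|g_S\|_2^2}{r_j}.
\]
By \eqref{eq:X}, the sum of the last expression over all such $S$ is $e^4\sum_jr_j$. Hence \eqref{eq:boundary} yields
\[
\varepsilon\le(2+e^4)X\le\frac{57}{60}\,\varepsilon,
\]
a contradiction.
\end{proof}

\subsection{Completion of the proof}

Let $f:\Omega^N\to\mathbb R$ have interaction order at most $d$, with $\|f\|_\infty\le1$. Put
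\[
\varepsilon:=\frac1{1+\log d},\qquad\tau:=\frac{\varepsilon}{720\,q\,d^{3/2}}.
\]
Let $\mathcal R$ be the finite set of all sections of $\tau f$. By Lemma~\ref{lem:second}, $X(g)\le\varepsilon/60$ for every $g\in\mathcal R$. We claim that
\begin{equation}\label{eq:V-bound}
V(\tau f)\le1.
\end{equation}
Suppose not. The continuous function $t\mapsto\max_{g\in\mathcal R}V(tg)$ vanishes at $0$ and exceeds $1$ at $1$, so it equals $1$ at some $t\in(0,1)$. Let $g$ attain the maximum for this $t$. All the functions $g^{j,\xi}$ belong to $\mathcal R$, so Proposition~\ref{prop:extremal} applies to $tg$. It gives $tX(g)>\varepsilon/60$, which is false. This proves \eqref{eq:V-bound}.

For $2\le k=|S|\le d$, put $a_S=\tau\sqrt k\,\|f_S\|_2/w_k$. Since $k^{p_k/2}\le k+1$, inequality \eqref{eq:V-bound} gives $\sum_Sa_S^{p_{|S|}}\le1$. In particular, each $a_S$ is at most one. As $p_k\le p_d$, it follows that $\sum_Sa_S^{p_d}\le1$. Moreover, \eqref{eq:w} and $(ed)^\varepsilon=e$ give
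\[
w_k\le k^{2\gamma_q}(ek)^{(1+\varepsilon)/2}\le e\,d^{2\gamma_q}\sqrt k.
\]
Therefore
\[
\Bigl(\sum_{|S|\ge2}\|f_S\|_2^{p_d}\Bigr)^{1/p_d}
\le\frac{e\,d^{2\gamma_q}}\tau=720e\,q\,d^{\beta_q}(1+\log d).
\]
The levels zero and one add at most $1+\sqrt q\,d$, by \eqref{eq:first-a}. Since $720e<1958$, we conclude that
\begin{equation}\label{eq:real}
\Bigl(\sum_S\|f_S\|_2^{p_d}\Bigr)^{1/p_d}\le2000\,q\,d^{\beta_q}(1+\log d).
\end{equation}

If $f$ is complex with $\|f\|_\infty\le1$, then by \eqref{eq:component} its real and imaginary parts also have interaction order at most $d$. Thus \eqref{eq:real} holds for $f$ with $4000$ in place of $2000$.

Finally, there are $(q-1)^{|S|}$ indices with support $S$, and $1/p_d-1/2=1/(2d)$. For $|S|\le d$, H\"older's inequality and Parseval's identity give
\[
\Bigl(\sum_{\supp\alpha=S}|\widehat f_\Phi(\alpha)|^{p_d}\Bigr)^{1/p_d}
\le(q-1)^{|S|/(2d)}\|f_S\|_2\le\sqrt q\,\|f_S\|_2.
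\]
Taking the $\ell_{p_d}$ norm over $S$, we obtain
\[
\mathsf B_d^{\le}(\Omega,\Phi)\le4000\,q^{3/2}\,d^{\beta_q}(1+\log d).
\]
The Boolean bound is the case $q=2$, where $\beta_2=5/2$. \qed

\end{document}
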